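\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ypoth}[theorem]{Assumptions}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\bar{\mathcal{H}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\begin{center}
\textbf{Centres and blocks of the Hecke algebras of $G(de,e,r)$ over arbitrary rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
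\end{center}

\noindent ABSTRACT. We determine the blocks of the Hecke algebras of the complex reflection groups $G(de,e,r)$ for all invertible values of the parameters, over every connected commutative ring containing the roots needed to label the characters. The Rouquier blocks are the special case of the Rouquier ring. We also prove that, over any commutative ring, the centre and the cocentre of these algebras are free of rank the number of conjugacy classes and commute with base change, and we give an explicit basis of the cocentre.

\section*{Introduction}

Rouquier \cite{Rou} showed that Lusztig's families of characters of a Weyl group are the blocks of its Hecke algebra over a certain ring, now called the Rouquier ring. For the groups $G(de,e,r)$, the blocks over this ring were determined by Chlouveraki \cite{Ch1,Ch2}, who corrected and completed the work of Brou\'e and Kim \cite{BK} and of Kim \cite{Kim}. The parameters in these papers are those of a cyclotomic specialization.

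Less is known for other rings and parameters. Lyle and Mathas \cite{LM} classified the blocks for $G(d,1,r)$ over any field. Wada \cite{Wa} deduced the blocks for $G(de,e,r)$ over $\mathbb{C}$ with the help of rational Cherednik algebras, leaving aside the additional parameter which exists when $r=2$ and $e$ is even.

Blocks are idempotents of the centre, so one would also like to know how the centre behaves under specialization. For Coxeter groups, Geck and Pfeiffer \cite{GP1} and Geck and Rouquier \cite{GR} gave integral bases of the cocentre and of the centre. Chavli and Pfeiffer \cite{CP} found integral bases of the centre for eight exceptional groups of rank $2$. Hu and Shi \cite{HS} proved that the centre and the cocentre are free for $G(d,1,r)$, and Hu, Mathas, Shi and Webster \cite{HMSW} used this in their proof that the centre consists of the symmetric polynomials in the Jucys--Murphy elements when $q-1$ is invertible. For $G(de,e,r)$, Hu and Wang \cite{HW} described the centre in the semisimple case.

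In this article we answer both questions for the whole infinite series. First, for any commutative ring and any invertible parameters, we show that the centre and the cocentre are free and commute with base change (Theorems \ref{centre} and \ref{centre2}). Second, we determine the blocks over any connected commutative ring to which the generic splitting ring maps (Theorems \ref{main} and \ref{blocks2}, with Proposition \ref{glue}). This includes all algebraically closed fields, in particular those whose characteristic divides $e$. The main theorem of \cite{Ch2} is recovered in Corollary \ref{rouquier}. Over $\mathbb{C}$, Theorem \ref{main} is Wada's classification for the Hecke algebra.

As in \cite{GP1,HS}, we find a spanning set of the cocentre and compare its size with the generic rank. The difficulty for $e>1$ is that conjugacy classes of $G(de,1,r)$ split in $G(de,e,r)$, so the spanning elements must have the correct stabilizers under conjugation. Instead of elements of minimal length, we use products of commuting cycles, whose stabilizers are easy to see. We put the cycles in order by means of a filtration by the length of the last cycle. For $e=1$ this also gives a short proof of the freeness theorem of \cite{HS}. In passing from $G(de,1,r)$ to the blocks of $G(de,e,r)$, we use the prime-by-prime stabilizer argument of \cite{BK,Kim,Ch2}. The case where $r=2$ and $e$ is even is treated directly in the last section. We do not treat the exceptional groups.

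\section{Centres and blocks of symmetric algebras}

The arguments of this section are of a standard kind; see \cite[Chapter 7]{GP2} for the background. Throughout, $\cO$ is a commutative ring and $A$ is an $\cO$-algebra which is free of finite rank. If $R$ is a commutative $\cO$-algebra, we write $RA:=R\otimes_\cO A$. A product of submodules always denotes the span of the products.

\subsection{Cocentres}

The \emph{cocentre} of $A$ is $\Tr(A):=A/[A,A]$, where $[A,A]$ is the span of the elements $xy-yx$. We always have $\Tr(RA)=R\otimes_\cO\Tr(A)$.

\begin{lemma}\label{count}
\begin{enumerate}[(1)]
\item Let $\cO$ be a subring of a field $K$ such that $KA$ is split semisimple with $N$ irreducible characters. If $N$ elements generate $\Tr(A)$, then they form a basis.
\item If $A$ has a symmetrizing form $\tau$ and $\Tr(A)$ is free of rank $N$, then $Z(A)$ is free of rank $N$, and $Z(RA)=R\otimes_\cO Z(A)$ for all $R$.
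\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements span the $N$-dimensional space $\Tr(KA)$, so they are linearly independent.

(2) The map $z\mapsto\tau(z\,\cdot\,)$ identifies $Z(RA)$ with $\operatorname{Hom}_R(\Tr(RA),R)$, naturally in $R$. The dual of a free module of finite rank commutes with base change.
\end{proof}

\subsection{Blocks}

\begin{ypoth}\label{hyp}
The ring $\cO$ is an integrally closed Noetherian domain with field of fractions $K$, the algebra $A$ has a symmetrizing form $\tau$, the algebra $KA$ is split semisimple, and $\Tr(A)$ is free.
\end{ypoth}

We make these assumptions for the rest of the section. Every $\chi\in\Irr(KA)$ has a Schur element $s_\chi\in\cO$, defined by $\tau=\sum_\chi\chi/s_\chi$, and a central character $\omega_\chi:Z(A)\to\cO$. By Lemma \ref{count}, the latter induces $\omega_\chi:Z(RA)\to R$ for all $R$.

A ring $R\neq0$ is \emph{connected} if its only idempotents are $0$ and $1$. In that case we say that $\chi$ belongs to a block (a primitive central idempotent) $b$ of $RA$ if $\omega_\chi(b)=1$.

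\begin{proposition}\label{glue}
Let $R$ be a connected $\cO$-algebra. The blocks of $RA$ have sum $1$ and partition $\Irr(KA)$ into non-empty subsets. The corresponding equivalence relation is generated by the relations
$$\omega_\chi\equiv\omega_\psi \pmod \fm,\qquad \fm\text{ a maximal ideal of }R,$$
that is, by the block partitions of the algebras $(R/\fm)A$.
\end{proposition}

\begin{proof}
The central characters define a finite injective morphism $Z(A)\to\prod_\chi\cO$, which is therefore surjective on spectra. Surjectivity is preserved by base change, and $Z(RA)=R\otimes Z(A)$. So $\Spec Z(RA)$ is the union of the finitely many closed connected sets $X_\chi:=V(\ker\omega_\chi)\simeq\Spec R$. Its connected components are thus open, and are the unions of the $X_\chi$ along chains of non-empty intersections.

The sets $X_\chi$ and $X_\psi$ meet if and only if they share a closed point, which means that $\omega_\chi^{-1}(\fm)=\omega_\psi^{-1}(\fm)$ for some maximal ideal $\fm$. Since $z-\omega_\chi(z)\in\ker\omega_\chi$ for all $z$, this is equivalent to $\omega_\chi\equiv\omega_\psi\pmod\fm$.
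\end{proof}

Now let $\cO\to\F$ be a morphism to a field, with kernel $\fp$. Two characters are in the same block of $\F A$ if and only if their central characters agree modulo $\fp$. The next criterion goes back to \cite{GR}.

\begin{proposition}\label{alone}
A character $\chi$ is alone in its block of $\F A$ if and only if $s_\chi\notin\fp$.
\end{proposition}

\begin{proof}
We may assume that $\cO$ is local with maximal ideal $\fp$ and that $\F$ is algebraically closed. Let $e_\chi$ be the central idempotent of $KA$ attached to $\chi$. We have $s_\chi e_\chi\in A$. So if $s_\chi\notin\fp$, then $e_\chi\in A$ and $\chi$ is alone.

Conversely, let $\chi$ be alone. For each $\psi\ne\chi$ choose $z_\psi\in Z(A)$ with $\omega_\chi(z_\psi)-\omega_\psi(z_\psi)\notin\fp$. Then $\prod_\psi(z_\psi-\omega_\psi(z_\psi))$ is a unit multiple of $e_\chi$, so $e_\chi\in A$. The algebra $B:=e_\chi A$ is symmetric, and $\Tr(B)$ is free of rank $1$. The character of a simple $\F B$-module $V$ is therefore a non-zero multiple of $\tau$. Hence $\tau$ vanishes on the annihilator of $V$, which must be zero, and $\F B$ is a matrix algebra. Thus $B$ is an Azumaya algebra. Its reduced trace is $\chi=s_\chi\tau$, and it is non-zero modulo $\fp$.
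\end{proof}

\begin{lemma}\label{orbit}
Let $\Gamma$ be a finite group acting on the $\cO$-algebra $Z(A)$, and hence on $\Irr(KA)$. Then $\omega_\chi\equiv\omega_\psi\pmod\fp$ on $Z(A)^\Gamma$ if and only if $\chi$ and some $\Gamma$-conjugate of $\psi$ are in the same block of $\F A$.
\end{lemma}

\begin{proof}
The prime ideals of $Z(A)$ over a given prime ideal of $Z(A)^\Gamma$ form one $\Gamma$-orbit \cite[\S2, no.~2, Th\'eor\`eme 2]{Bo}. Apply this to $\omega_\chi^{-1}(\fp)$ and $\omega_\psi^{-1}(\fp)$.
\end{proof}

\section{Centres of the Hecke algebras of $G(de,e,r)$}

\subsection{Ariki--Koike algebras}

Set $\ell:=de$. Let $R$ be a commutative ring and let $q,x_0,\dots,x_{d-1}\in R^\times$. For $k\ge1$, let $\cH_k$ be the $R$-algebra generated by $T_0,\dots,T_{k-1}$ with the relations
\begin{itemize}
\item $T_0T_1T_0T_1=T_1T_0T_1T_0$, \ $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ for $i\geq1$, \ $T_iT_j=T_jT_i$ for $|i-j|>1$,
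\item $(T_0^e-x_0)\cdots(T_0^e-x_{d-1})=0$, \ $(T_i-q)(T_i+1)=0$ for $i\ge1$.
\end{itemize}
Set $\cH_0:=R$, $L_1:=T_0$ and $L_{k+1}:=q^{-1}T_kL_kT_k$. We use the following facts from \cite{AK,MM}. They are usually stated when the polynomial satisfied by $T_0$ splits, and they descend from a finite free extension of $R$ where it does.
\begin{itemize}
\item The elements $L_1^{a_1}\cdots L_k^{a_k}T_w$, with $0\le a_i<\ell$ and $w\in\mathfrak S_k$, form a basis of $\cH_k$. In particular, $\cH_{k-1}\subset\cH_k$.
\item The element $L_k$ commutes with $\cH_{k-1}$, and $L_1\cdots L_k$ is central in $\cH_k$.
\item The coefficient of $1$ in this basis is a symmetrizing form $\tau$.
\end{itemize}

We grade $\cH_k$ by $\Z/e\Z$, giving $T_0$ degree $1$ and the other generators degree $0$. Let $\bH_k$ be the component of degree $0$. The basis above is homogeneous, so $\bH_k$ is free and $\tau$ restricts to a symmetrizing form on it.

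Fix $r\ge2$ and write $W:=G(de,e,r)$, $\cH:=\cH_r$ and $\bH:=\bH_r$. By \cite{Ar} (see also \cite[\S3.3]{Ch2}), $\bH$ is a Hecke algebra of $W$. Up to rescaling the generators, all specializations of the generic Hecke algebra of $W$ arise in this way, unless $r=2$ and $e$ is even. Over a splitting field for generic parameters, $\bH$ is semisimple and its irreducible characters correspond to those of $W$ \cite{Ar}.

Let $\gamma$ be conjugation by $T_0$, and set
$$M_k:=\cH_k/[\bH_k,\cH_k]\qquad(k\geq1).$$
This module is graded, with $\Tr(\bH_k)$ in degree $0$. Since $T_0^e\in\bH_k$, the map $\gamma$ defines an action of $G:=\Z/e\Z$ on $M_k$ and on $Z(\bH_k)$. If $y$ is homogeneous of degree $j$, write $y=T_0^jy'$ with $y'\in\bH_k$. Then $yx=\gamma^j(y'xT_0^j)$, whence
\begin{equation}\label{rotate}
yx=\gamma^j(xy)\quad\text{in }M_k,\qquad\text{for all }x\in\cH_k.
\end{equation}
For $X\subset\cH_k$, we denote by $\langle X\rangle$ the $RG$-submodule of $M_k$ generated by the image of $X$.

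\subsection{A filtration of the cocentre}

For $k\ge1$ and $0\le a\le\ell$, define an $\cH_{k-1}$-bimodule
$$B_k^a:=\cH_{k-1}T_{k-1}\cH_{k-1}+\sum_{0\le b<a}\cH_{k-1}L_k^b,$$
where the first term is omitted if $k=1$.

\begin{lemma}\label{bimod}
We have $B_k^\ell=\cH_k$. Moreover, for $0\le a<\ell$ and $\varepsilon=\pm1$,
$$T_k^\varepsilon L_k^aT_k^{-\varepsilon}\in L_{k+1}^a+B_{k+1}^a
\qquad\text{and}\qquad
T_k^\varepsilon B_k^aT_k^{-\varepsilon}\subset B_{k+1}^a.$$
\end{lemma}

\begin{proof}
The quadratic relation gives $L_{k+1}T_k=T_kL_k+(q-1)L_{k+1}$. By induction on $a$,
\begin{equation}\label{bern}
L_{k+1}^aT_k=T_kL_k^a+(q-1)\sum_{j=1}^aL_k^{a-j}L_{k+1}^j\ \in B_{k+1}^{a+1}.
\end{equation}
The basis theorem shows that $\cH_{k+1}$ is generated as an $\cH_k$-bimodule by the $L_{k+1}^a$ and the $L_{k+1}^aT_k$ with $a<\ell$. This proves the first assertion, the case $k=1$ being clear.

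For $a\ge1$, multiplying \eqref{bern} on the right by $T_k$ gives
$$T_kL_k^aT_k=qL_{k+1}^a-(q-1)\sum_{j=1}^{a-1}L_k^{a-j}L_{k+1}^jT_k\ \in qL_{k+1}^a+B_{k+1}^a.$$
For $a=0$ the same inclusion is the quadratic relation. For any $x\in\cH_k$ we have $T_k^\varepsilon xT_k^{-\varepsilon}\equiv q^{-1}T_kxT_k$ modulo $B_{k+1}^0$, so the first formula follows. The second follows from the first, since $T_k$ commutes with $\cH_{k-1}$ and $T_kT_{k-1}T_k=T_{k-1}T_kT_{k-1}\in B_{k+1}^0$ for $k\ge2$.
\end{proof}

Set $c_{i,j}:=T_iT_{i+1}\cdots T_{j-1}$, with $c_{i,i}:=1$. For $1\le m\le r$ and $0\le a\le\ell$, put $n:=r-m$ and
$$F_r(m,a):=\langle B_{n+1}^a\,c_{n+1,r}\rangle\subset M_r.$$
The same definition applies in every rank $r\geq 1$. If $n\ge1$, then $c_{n+1,r}$ commutes with $\cH_n$, so \eqref{rotate} gives
$$F_r(m,0)=\langle\cH_nT_nc_{n+1,r}\cH_n\rangle=\langle\cH_nc_{n,r}\rangle=F_r(m+1,\ell).$$
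We obtain a filtration
\begin{equation}\label{filt}
0=F_r(r,0)\subset\dots\subset F_r(r,\ell)=F_r(r-1,0)\subset\dots\subset F_r(1,\ell)=M_r.
\end{equation}
For $a<\ell$, the element $L_{n+1}^ac_{n+1,r}$ commutes with $\cH_n$. If $n\ge1$, right multiplication by it therefore induces an $RG$-linear map $\Theta_{m,a}:M_n\to M_r$, and
\begin{equation}\label{step}
F_r(m,a+1)=F_r(m,a)+\Theta_{m,a}(M_n).
\end{equation}

The next lemma is the key to the proof.

\begin{lemma}\label{swap}
If $n=r-m\ge m$ and $0\le a<\ell$, then $\Theta_{m,a}(F_n(m,a))\subset F_r(m,a)$.
\end{lemma}

\begin{proof}
Set $k:=n-m$ and let $y\in B_{k+1}^a$. We must show that the class of
$$h:=y\,c_{k+1,n}\,L_{n+1}^a\,c_{n+1,r}$$
lies in $F_r(m,a)$. Let $w\in\mathfrak S_r$ exchange $k+j$ and $n+j$ for all $1\le j\le m$. Conjugation by $T_w$ exchanges $T_{k+j}$ and $T_{n+j}$ for $1\le j<m$, so it exchanges $c_{k+1,n}$ and $c_{n+1,r}$. Two reduced expressions of $w$ give
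\begin{align*}
T_w&=(T_nT_{n-1}\cdots T_{k+1})(T_{n+1}\cdots T_{k+2})\cdots(T_{r-1}\cdots T_n)\\
&=(T_nT_{n+1}\cdots T_{r-1})(T_{n-1}\cdots T_{r-2})\cdots(T_{k+1}\cdots T_n).
\end{align*}
All factors of the first expression except the first commute with $\cH_{k+1}$. So do all factors of the second expression except the last. Applying Lemma \ref{bimod} $m$ times, we get
$$T_wL_{k+1}^aT_w^{-1}\in L_{n+1}^a+B_{n+1}^a
\qquad\text{and}\qquad
T_w^{-1}yT_w\in B_{n+1}^a.$$
Since $yc_{k+1,n}\in\cH_n$, the first relation shows that $h$ is congruent modulo $B_{n+1}^ac_{n+1,r}$ to
$$h':=y\,c_{k+1,n}\,T_wL_{k+1}^aT_w^{-1}\,c_{n+1,r}.$$
As $T_w$ has degree $0$, the element $h'$ has the same class in $M_r$ as
$$T_w^{-1}h'T_w=(T_w^{-1}yT_w)\,c_{n+1,r}\,L_{k+1}^ac_{k+1,n}
=(T_w^{-1}yT_w)\,(L_{k+1}^ac_{k+1,n})\,c_{n+1,r}.$$
Here we used that $L_{k+1}^ac_{k+1,n}\in\cH_n$. By the second relation, the last expression belongs to $B_{n+1}^ac_{n+1,r}$.
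\end{proof}

\subsection{A basis of the cocentre}

\begin{definition}
A \emph{type} of size $r$ is a sequence $C=((m_1,a_1),\dots,(m_k,a_k))$ with $1\le m_1\le\dots\le m_k$, $\sum m_i=r$ and $0\le a_i<\ell$, such that $a_i\ge a_{i+1}$ whenever $m_i=m_{i+1}$. With $n_i:=m_1+\dots+m_i$ and $n_0:=0$, we set
$$h_C:=\prod_{i=1}^kL_{n_{i-1}+1}^{a_i}\,c_{n_{i-1}+1,\,n_i},
\qquad g_C:=\gcd(e,m_1,a_1,\dots,m_k,a_k).$$
We denote by $\mathcal C$ the set of types of size $r$ such that $e$ divides $\sum a_i$.
\end{definition}

Recording the length and the product of the entries of each cycle, we see that the types index the conjugacy classes of $G(\ell,1,r)$. The classes contained in $W$ are those indexed by $\mathcal C$. Let $w_C$ be the monomial matrix to which $h_C$ specializes in the group algebra. Its centralizer is generated by its cycles, by the matrices which are scalar on the support of one cycle and trivial elsewhere, and by permutation matrices exchanging equal cycles. The image of this centralizer in $G(\ell,1,r)/W=\Z/e\Z$ is generated by the $a_i$ and the $m_i$, so it has index $g_C$. Hence $W$ has exactly $\sum_{C\in\mathcal C}g_C$ conjugacy classes.

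\begin{theorem}\label{centre}
For every commutative ring $R$ and all $q,x_0,\dots,x_{d-1}\in R^\times$, the classes of the elements
$$T_0^j\,h_C\,T_0^{-j}\qquad(C\in\mathcal C,\ 0\le j<g_C)$$
form a basis of $\Tr(\bH)$. The centre $Z(\bH)$ is free of the same rank, namely the number of conjugacy classes of $W$, and it commutes with arbitrary base change.
\end{theorem}

\begin{proof}
We first show, by induction on $r\geq1$, that the $h_C$ generate $M_r$ as an $RG$-module, where $C$ runs over all types of size $r$. By \eqref{filt}, it is enough to show that they generate each quotient $F_r(m,a+1)/F_r(m,a)$.

If $m=r$, this quotient is generated by $L_1^ac_{1,r}=h_{((r,a))}$. Otherwise, by \eqref{step} and the induction hypothesis, it is generated by the $\Theta_{m,a}(h_{C'})$ with $C'$ of size $n=r-m$. If appending $(m,a)$ to $C'$ gives a type $C$, then $\Theta_{m,a}(h_{C'})=h_C$. If not, the last pair $(m',a')$ of $C'$ satisfies $m'>m$, or $m'=m$ and $a'<a$. Then $n\ge m$ and
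$$h_{C'}\in F_n(m',a'+1)\subset F_n(m,a).$$
By Lemma \ref{swap}, $\Theta_{m,a}(h_{C'})$ vanishes in the quotient. This completes the induction.

Next, the $i$-th factor of $h_C$ lies in $\cH_{n_i}$ and commutes with $\cH_{n_{i-1}}$. So $h_C$ commutes with its $i$-th factor, a homogeneous unit of degree $a_i$. It also commutes with $L_1\cdots L_{n_i}$, a homogeneous unit of degree $n_i$. By \eqref{rotate}, the class of $h_C$ is fixed by all $\gamma^{a_i}$ and all $\gamma^{n_i}$, hence by $\gamma^{g_C}$.

Taking components of degree $0$, we conclude that the elements in the statement span $\Tr(\bH)$. Their number is $|\Irr(W)|$. By Lemma \ref{count}(1), they form a basis when $R=\Z[q^{\pm1},x_0^{\pm1},\dots,x_{d-1}^{\pm1}]$, and then for every $R$ by base change. Lemma \ref{count}(2) gives the assertions on the centre.
\end{proof}

\begin{corollary}\label{perm}
There is an isomorphism of $RG$-modules $Z(\bH)\simeq\bigoplus_{C\in\mathcal C}R[\Z/g_C\Z]$. The quotient $Z(\bH)/(Z(\cH)\cap\bH)$ is free of rank $\sum_{C\in\mathcal C}(g_C-1)$, and this rank is zero if and only if $\gcd(e,r)=1$.
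\end{corollary}

\begin{proof}
The basis of Theorem \ref{centre} is permuted by $\gamma$ in orbits of sizes $g_C$. Since $\tau$ is $\gamma$-invariant, so is the dual basis of $Z(\bH)$. As $\bH$ and $T_0$ generate $\cH$, we have $Z(\bH)^G=Z(\cH)\cap\bH$. Finally, every $g_C$ divides $\gcd(e,r)$, with equality for $C=((r,0))$.
\end{proof}

Suppose that $R$ is a domain in which $q-1$ is invertible and $\prod_i(X^e-x_i)$ splits. By \cite[Theorem C(1)]{HMSW}, $Z(\cH)$ consists of the symmetric polynomials in $L_1,\dots,L_r$. Corollary \ref{perm} then shows that $Z(\bH)$ is spanned by the homogeneous symmetric polynomials of degree divisible by $e$ if and only if $\gcd(e,r)=1$. We will not use this remark.

\section{Blocks of the Hecke algebras of $G(de,e,r)$}

\subsection{Combinatorics}

Let $\zeta:=\exp(2\pi i/e)$ and $\cO:=\Z[\zeta][q^{\pm1},v_0^{\pm1},\dots,v_{d-1}^{\pm1}]$, and let $K$ be the field of fractions of $\cO$. In this section $\cH$ and $\bH$ are defined over $\cO$, with $x_i:=v_i^e$. Every choice of parameters in an algebraically closed field is obtained by specializing $\cO$. The eigenvalues of $T_0$ are
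$$Q_{i+dj}:=\zeta^jv_i\qquad(0\le i<d,\ 0\le j<e).$$

The algebra $K\cH$ is split semisimple. Its irreducible characters $\chi_\lambda$ are indexed by the $\ell$-partitions $\lambda=(\lambda^{(c)})_{c\in\Z/\ell\Z}$ of $r$. We write $\omega_\lambda$ and $s_\lambda$ for their central characters and Schur elements. Let $\sigma$ be the automorphism of $\cH$ which multiplies the component of degree $j$ by $\zeta^j$. The group $\langle\sigma\rangle$, cyclic of order $e$, acts on $\ell$-partitions by $(\sigma\lambda)^{(c+d)}=\lambda^{(c)}$. Let $n_\lambda$ be the order of the stabilizer of $\lambda$.

We recall the generic Clifford theory of $\bH$ (see \cite{Ar} and \cite[\S1.3, \S3.3]{Ch2}).
\begin{itemize}
\item The algebra $K\bH$ is split semisimple. The restriction of $\chi_\lambda$ is a sum of $n_\lambda$ distinct irreducible characters, which form one $G$-orbit. We say that they \emph{lie under} $\lambda$.
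\item This defines a bijection between the $\sigma$-orbits of $\ell$-partitions of $r$ and the $G$-orbits on $\Irr(K\bH)$.
\item If $\chi$ lies under $\lambda$, then $s_\lambda=(e/n_\lambda)\,s_\chi$.
\end{itemize}
Theorem \ref{centre} shows that $\bH$ satisfies Assumptions \ref{hyp}. So does $\cH$, by the same theorem with $(d,e)$ replaced by $(\ell,1)$.

Let $\cO\to\F$ be a morphism to a field. The \emph{residue} of the node in row $i$ and column $j$ of the component $c$ is
$$\begin{cases}
q^{j-i}Q_c&\text{if }q\ne1\text{ in }\F,\\
(j-i,\,Q_c)\in\F^2&\text{if }q=1\text{ and }Q_c\ne Q_{c'}\text{ in }\F\text{ for all }c'\ne c,\\
Q_c&\text{otherwise.}
\end{cases}$$
We write $\lambda\sim_\F\mu$ if $\lambda$ and $\mu$ have the same multiset of residues. This relation is preserved by $\sigma$.

\begin{theorem}[Lyle--Mathas {\cite[Definitions 2.5, 2.8 and Theorem 2.11]{LM}}]\label{LM}
The characters $\chi_\lambda$ and $\chi_\mu$ are in the same block of $\F\cH$ if and only if $\lambda\sim_\F\mu$. In that case $\lambda$ and $\mu$ are joined by a sequence of $\ell$-partitions in this block, each obtained from the previous one by unwrapping a rim hook and wrapping on a rim hook of the same size.
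\end{theorem}

In \cite{LM} the first assertion is stated for Specht modules, on which the centre acts through the $\omega_\lambda$. The second assertion is the comparison with Jantzen equivalence, since a Jantzen coefficient can be non-zero only for two multipartitions related by such a move.

\subsection{Blocks for $G(de,e,r)$}

\begin{definition}
Let $R$ be a connected $\cO$-algebra. We denote by $\approx$ the equivalence relation on $\ell$-partitions of $r$ generated by $\lambda\approx\sigma\lambda$ and by the relations $\sim_{R/\fm}$, for all maximal ideals $\fm$ of $R$. We call $\lambda$ \emph{isolated} if it is alone in its class for every $\sim_{R/\fm}$.
\end{definition}

By Proposition \ref{alone}, $\lambda$ is isolated if and only if $s_\lambda$ is invertible in $R$. The $\approx$-class of an isolated $\lambda$ is its $\sigma$-orbit. If $R=\F$ is a field, then $\lambda\approx\mu$ just means that $\lambda\sim_\F\sigma^j\mu$ for some $j$.

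\begin{theorem}\label{main}
Let $R$ be any connected $\cO$-algebra.
\begin{enumerate}[(1)]
\item If $\lambda$ is isolated, then each of the $n_\lambda$ characters lying under $\lambda$ forms a block of $R\bH$ on its own.
\item The remaining blocks of $R\bH$ correspond bijectively to the $\approx$-classes of non-isolated $\ell$-partitions of $r$. The block attached to a class consists of all the characters lying under its members.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $R=\F$ is a field, and let $\fp$ be the kernel of $\cO\to\F$. Let $\chi$ and $\psi$ lie under $\lambda$ and $\mu$ respectively. We have
$$Z(\bH)^G=Z(\cH)\cap\bH=Z(\cH)^{\sigma}.$$
On this ring $\omega_\chi=\omega_\lambda$ and $\omega_\psi=\omega_\mu$. We apply Lemma \ref{orbit} to $\bH$ and to $\cH$, and then Theorem \ref{LM}. This gives
\begin{equation}\label{uptoG}
\text{the block of $\chi$ contains a $G$-conjugate of $\psi$}\iff\lambda\approx\mu.
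\end{equation}

If $\lambda$ is isolated, then $s_\lambda\notin\fp$. Since $s_\chi$ divides $s_\lambda$ in $\cO$, we have $s_\chi\notin\fp$. By Proposition \ref{alone}, $\chi$ is alone in its block.

Suppose that $\lambda$ is not isolated, and let $b$ be the block of $\chi$. Let $p$ be a prime divisor of $e$. By Lemma \ref{hook} below, there exists $\nu\sim_\F\lambda$ with $p\nmid n_\nu$. By \eqref{uptoG}, the block $b$ contains a character lying under $\nu$. The stabilizer of this character has index $n_\nu$ in $G$ and fixes $b$. So the index of the stabilizer of $b$ is prime to $p$. This holds for every $p$, so $b$ is $G$-stable, and \eqref{uptoG} gives (2).

Now let $R$ be arbitrary. By Proposition \ref{glue}, the block partition over $R$ is generated by the block partitions over the fields $R/\fm$. This gives (1), and shows that characters in one block lie under $\approx$-equivalent $\ell$-partitions. If $\lambda$ is not isolated over $R$, then it is not isolated over some $R/\fm$, so all the characters lying under $\lambda$ belong to one block of $R\bH$. The same characters lie under $\sigma\lambda$. Finally, if $\lambda\ne\mu$ and $\lambda\sim_{R/\fm}\mu$, then the characters lying under $\lambda$ and $\mu$ belong to one block of $(R/\fm)\bH$, hence of $R\bH$. This proves (2).
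\end{proof}

\begin{lemma}\label{hook}
Suppose that $\lambda$ is not alone in its $\sim_\F$-class, and let $p$ be a prime divisor of $e$. Then there exists $\nu\sim_\F\lambda$ such that $p\nmid n_\nu$.
\end{lemma}

\begin{proof}
We need a member of the class which is not fixed by $\sigma^{e/p}$, so we may assume that $\lambda$ is fixed. By Theorem \ref{LM}, there exists $\nu\ne\lambda$ with $\nu\sim_\F\lambda$, obtained by unwrapping a rim hook from a component $c$ and wrapping one on a component $c'$. Set $c'':=c+\ell/p$. Then $c''\ne c$ and $\lambda^{(c'')}=\lambda^{(c)}$.

If $c'=c$, then $\nu^{(c)}\ne\lambda^{(c)}=\lambda^{(c'')}=\nu^{(c'')}$. If $c'\ne c$, then $|\nu^{(c)}|<|\lambda^{(c)}|=|\lambda^{(c'')}|\le|\nu^{(c'')}|$. In both cases $\nu$ is not fixed by $\sigma^{e/p}$.
\end{proof}

\begin{example}
Take $d=1$, $e=2$ and $v_0=1$, so that $W$ has type $D_r$. Let $\F$ have characteristic $2$ and let $q$ have order $3$. Then $Q_0=Q_1$ and $\sigma$ is the identity on $\F\cH$. For $r=4$, the bipartition $((2),(2))$ is isolated, so the two characters under it lie in different blocks. For $r=6$, we have $((3),(3))\sim_\F((2,1),(3))$, so the two characters under $((3),(3))$ lie in the same block.
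\end{example}

\subsection{Rouquier blocks}

\begin{corollary}\label{rouquier}
Let $R$ be a connected $\cO$-algebra in which no prime divisor of $e$ is invertible. If $\chi_\lambda$ is a block of $R\cH$ on its own, then $\sigma\lambda=\lambda$, and the $e$ characters under $\lambda$ are $e$ blocks of $R\bH$. Restriction of characters gives a bijection between the remaining blocks of $R\cH$ and the remaining blocks of $R\bH$.
\end{corollary}

\begin{proof}
Let $p^a>1$ be the exact power of a prime $p$ dividing $e$, and let $\fm$ be a maximal ideal containing $p$. Then $\zeta^{e/p^a}\equiv1\pmod\fm$, so $\sigma^{e/p^a}\lambda\sim_{R/\fm}\lambda$ for all $\lambda$. The elements $\sigma^{e/p^a}$ generate $\langle\sigma\rangle$. By Proposition \ref{glue}, $\chi_\lambda$ and $\chi_{\sigma\lambda}$ are thus in the same block of $R\cH$, and the $\approx$-classes are the blocks of $R\cH$. Now apply Theorem \ref{main}.
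\end{proof}

No prime number is invertible in the Rouquier ring $\Z[\zeta_{de}][y^{\pm1},(y^n-1)^{-1}_{n\ge1}]$. For this ring and a cyclotomic specialization, Corollary \ref{rouquier} is the main theorem of \cite[\S3.3]{Ch2}.

\section{Centres and blocks of the Hecke algebras of $G(de,e,2)$}

It remains to treat the additional parameter which occurs when $r=2$ and $e=2e'$ is even. Set $D:=de'$. Let $R$ be a commutative ring with units $x_0,x_1,y_0,y_1,w_0,\dots,w_{d-1}$. From now on, $\cH$ is the $R$-algebra generated by $s,t,u$ with the relations
\begin{itemize}
\item $stu=tus=ust$,
\item $(s-x_0)(s-x_1)=(t-y_0)(t-y_1)=f(u)=0$, where $f(X):=\prod_{k=0}^{d-1}(X^{e'}-w_k)$.
\end{itemize}
This is a Hecke algebra of $G(2D,2,2)$. We grade it by $\Z/e'\Z$, with $\deg u=1$ and $\deg s=\deg t=0$. The component $\bH$ of degree $0$ is the Hecke algebra of $G(de,e,2)$ with arbitrary parameters (see \cite[Proposition 3.9]{Ma} and \cite[\S4.2]{Ch2}).

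The generic Hecke algebras of these two groups are symmetric and free of rank the order of the group. This is assumed in \cite{Ch2}, and is now known for all complex reflection groups; see \cite{BMR,CCPP}. In particular, $\cH$ has rank $4D^2$.

Set $\kappa:=x_0x_1y_0y_1$ and
$$\pi:=stu,\qquad\theta:=st=\pi u^{-1},\qquad\eta:=\theta+\kappa\theta^{-1}.$$
The unit $\pi$ is central. The quadratic relations give
$$\eta=st+ts-(y_0+y_1)s-(x_0+x_1)t+(x_0+x_1)(y_0+y_1),$$
and show that $\eta$ commutes with $s$ and $t$. So $\eta$ is central too. From $\theta^2-\eta\theta+\kappa=0$ we obtain
\begin{equation}\label{quad}
\kappa u^2-\eta\pi u+\pi^2=0.
\end{equation}
Since $\pi$ has degree $1$, we have $\cH=\bigoplus_{j<e'}\pi^j\bH$. Hence $Z(\bH)$ and $\Tr(\bH)$ are the components of degree $0$ of $Z(\cH)$ and $\Tr(\cH)$.

\subsection{Characters}

Let $\cO:=\Z[\zeta][X_0^{\pm1},X_1^{\pm1},Y_0^{\pm1},Y_1^{\pm1},V_0^{\pm1},\dots,V_{d-1}^{\pm1}]$, with field of fractions $K$. Set $x_i:=X_i^2$, $y_j:=Y_j^2$ and $w_k:=V_k^e$. The roots of $f$ are the $z_k:=Z_k^2$ with $0\le k<D$, where $Z_{k+dj}:=\zeta^jV_k$ for $0\le k<d$ and $0\le j<e'$.

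The algebra $K\cH$ has the following irreducible characters (cf.\ \cite{Ma}). There are $4D$ linear characters $\chi_{ijk}:(s,t,u)\mapsto(x_i,y_j,z_k)$. For $0\le k<l<D$ there are two characters $\chi_{kl}^\pm$ of degree $2$, for which $u$ has the eigenvalues $z_k$ and $z_l$. The central elements act as follows:
$$\begin{array}{c|c|c}
&\pi&\eta\\\hline
\chi_{ijk}&x_iy_jz_k&x_iy_j+x_{1-i}y_{1-j}\\
\chi_{kl}^\pm&\pm X_0X_1Y_0Y_1Z_kZ_l&\pm X_0X_1Y_0Y_1(Z_kZ_l^{-1}+Z_lZ_k^{-1})
\end{array}$$
To construct $\chi_{kl}^\pm$, take $s=\left(\begin{smallmatrix}x_0&1\\0&x_1\end{smallmatrix}\right)$ and $t=\left(\begin{smallmatrix}y_0&0\\c&y_1\end{smallmatrix}\right)$, choose $c$ so that the trace of $st$ is the listed value of $\eta$, and set $u=\pi(st)^{-1}$. The representation is absolutely irreducible, since no linear character has this value of $\pi$.

The squares of the degrees add up to $4D^2$, so $K\cH$ is split semisimple with $D^2+3D$ irreducible characters. Let $\sigma$ be the automorphism of order $e'$ which fixes $s$ and $t$ and multiplies $u$ by $\zeta^2$. Each $\chi\in\Irr(K\cH)$ restricts to an absolutely irreducible character $\bar\chi$ of $K\bH$, and this identifies $\Irr(K\bH)$ with the set of $\sigma$-orbits on $\Irr(K\cH)$.

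\subsection{Centres for $G(de,e,2)$}

\begin{theorem}\label{centre2}
Over any commutative ring $R$, the classes of
$$u^as,\quad u^at\quad(0\le a<D),\qquad\pi^bu^c\quad(b,c\ge0,\ b+2c<2D)$$
form a basis of $\Tr(\cH)$. Those of degree $0$ form a basis of $\Tr(\bH)$. The centre $Z(\bH)$ is free of rank the number of conjugacy classes of $G(de,e,2)$, and it commutes with arbitrary base change.
\end{theorem}

\begin{proof}
Let $U:=R[u]$. It contains $u^{-1}$ and is spanned by any $D$ consecutive powers of $u$. For $b\ge0$, set
$$B^b:=UsU+UtU+\sum_{0\le j<b}\pi^jU.$$
We have $\pi s^{-1}=tu$ and $\pi t^{-1}=us$, so $\pi s$ and $\pi t$ lie in $B^0+R\pi$. It follows that $\pi B^b\subset B^{b+1}$ for $b\ge1$. In particular,
\begin{equation}\label{pis}
\pi^jU+\pi^jUs\subset B^{j+1}\qquad(j\ge0).
\end{equation}

Let $E_n$ be the span of the words of length at most $n$ in $s$ and $t$. It is spanned by the alternating words. For $k\ge1$, the quadratic relations show that $\theta^{-k}\equiv\kappa^{-k}(ts)^k$ modulo $E_{2k-1}$, and that $\theta^{-k}s$ is a unit multiple of $(ts)^{k-1}t$ modulo $E_{2k-2}$. By induction on the length, $E_{2c-1}$ is therefore contained in the span of the $\theta^k$ and the $\theta^ks$ with $-c\le k<c$.

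The algebra $\cH$ is generated by $s$, $t$ and $\pi$, and $\pi^{-1}\in R[\pi]$ by the Cayley--Hamilton theorem. Since $\theta^k=\pi^ku^{-k}$, we deduce from \eqref{pis} that $\cH=\bigcup_bB^b$.

Now let $1\le c\le b/2$. Modulo $[\cH,\cH]$, we have
$$\pi^bu^{-c}=\pi^{b-c}(st)^c\equiv\pi^{b-c}(ts)^c\in\pi^{b-c}(\kappa^c\theta^{-c}+E_{2c-1}).$$
For $-c\le k<c$, the exponent of $\pi$ in $\pi^{b-c}\theta^k=\pi^{b-c+k}u^{-k}$ lies between $0$ and $b-1$. By \eqref{pis}, we get $\pi^bu^{-c}\in B^b+[\cH,\cH]$.

Span $U$ by the $u^c$ with $-\lfloor b/2\rfloor\le c<D-\lfloor b/2\rfloor$. We see that $B^{b+1}$ is spanned, modulo $B^b+[\cH,\cH]$, by the $\pi^bu^c$ with $c\ge0$ and $b+2c<2D$. Moreover, $B^0$ is spanned modulo commutators by the $u^as$ and the $u^at$ with $0\le a<D$.

Thus the elements in the statement span $\Tr(\cH)$. There are $2D+D(D+1)=D^2+3D$ of them, so Lemma \ref{count}(1) and base change show that they form a basis. They are homogeneous, which gives the basis of $\Tr(\bH)$. Its rank is found by specializing to the group algebra, and Lemma \ref{count}(2) applies.
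\end{proof}

\subsection{Blocks for $G(de,e,2)$}

Over $\cO$, both $\cH$ and $\bH$ now satisfy Assumptions \ref{hyp}. By Proposition \ref{glue}, the blocks over any connected $\cO$-algebra are generated by the blocks over its residue fields. So it is enough to consider a morphism from $\cO$ to a field $\F$.

\begin{definition}
The linear character $\chi_{ijk}$ is \emph{exceptional} if, in $\F$, we have $x_0\ne x_1$, $x_iy_j=x_{1-i}y_{1-j}$, and $z_k$ is a simple root of $f$. Characters of degree $2$ are never exceptional.
\end{definition}

\begin{theorem}\label{blocks2}
Let $\chi,\psi\in\Irr(K\cH)$ with $\bar\chi\ne\bar\psi$. Then $\bar\chi$ and $\bar\psi$ are in the same block of $\F\bH$ if and only if $\chi$ is not exceptional and
$$\omega_\chi(\pi)^{e'}=\omega_\psi(\pi)^{e'},\qquad\omega_\chi(\eta)=\omega_\psi(\eta)\qquad\text{in }\F.$$
\end{theorem}

\begin{proof}
We may assume that $\F$ is algebraically closed. We first determine the blocks of $\F\cH$. Fix the values $(\pi_0,\eta_0)\in\F^2$ of $(\pi,\eta)$ on some character, and let $\mathcal B$ be the sum of the block algebras of $\F\cH$ on which $\pi-\pi_0$ and $\eta-\eta_0$ are nilpotent.

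Suppose that an exceptional character $\chi_{ijk}$ takes these values. Then
$$\kappa X^2-\eta_0\pi_0X+\pi_0^2=\kappa(X-z_k)^2.$$
If $\chi_{k'l'}^\pm$ took the same values, the roots of this polynomial would be $z_{k'}$ and $z_{l'}$. This is impossible, because $z_k$ is a simple root of $f$. If $\chi_{i'j'k'}$ takes these values, then $k'=k$ by \eqref{quad}, so $x_{i'}y_{j'}=x_iy_j$. As $x_0\ne x_1$ and $y_0\ne y_1$, the only characters of $\mathcal B$ are $\chi_{ijk}$ and $\chi_{1-i,1-j,k}$, and both are exceptional.

By \eqref{quad}, the element $u-z_k$ is nilpotent in $\mathcal B$, hence zero, since $z_k$ is a simple root. So $st=\pi u^{-1}$ is central in $\mathcal B$, and $\mathcal B$ is commutative. The two characters differ on $s$, so each is alone in its block.

Suppose now that no exceptional character takes the values $(\pi_0,\eta_0)$. We show that $\mathcal B$ is a single block. Its simple modules are those of $\F\cH/(\pi-\pi_0,\eta-\eta_0)$, which is spanned by $1,\theta,s,\theta s$. If one of them has dimension greater than $1$, then this quotient is $M_2(\F)$ and there is only one simple module. So assume that there are two distinct simple modules of dimension $1$, on which $(s,t,u)$ acts by $(a,b,c)$ and $(a',b',c')$.

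Set $\bar a:=x_0+x_1-a$ and $\bar b:=y_0+y_1-b$. Equality of the values of $\pi$ gives $(a',b')\ne(a,b)$. Equality of the values of $\eta$ then gives $(a',b')=(\bar a,\bar b)$. Indeed, if $(a',b')$ is $(\bar a,b)$ or $(a,\bar b)$, it forces $(a-\bar a)(b-\bar b)=0$. In particular, there is no third simple module.

Since $(a,b)\ne(\bar a,\bar b)$, we can choose $\xi,\xi'\in\F$ such that the matrices
$$s=\begin{pmatrix}a&\xi\\0&\bar a\end{pmatrix},\qquad t=\begin{pmatrix}b&\xi'\\0&\bar b\end{pmatrix}$$
do not commute. They satisfy the quadratic relations, and $u:=\pi_0(st)^{-1}$ satisfies $(u-c)(u-c')=0$. If $c=c'$ were a simple root of $f$, we would have $ab=\bar a\bar b$ and $a\ne\bar a$, so that $(a,b,c)$ would be an exceptional character. Hence $(X-c)(X-c')$ divides $f$, and we have constructed an $\F\cH$-module. It is a non-split extension of the two simple modules, so $\mathcal B$ is a single block.

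Finally, $Z(\bH)=Z(\cH)^\sigma$. By Lemma \ref{orbit}, $\bar\chi$ and $\bar\psi$ are in the same block if and only if $\chi$ and some $\sigma^j\psi$ are in the same block of $\F\cH$. The automorphism $\sigma$ fixes $\eta$ and multiplies $\pi$ by $\zeta^2$, and every $e'$-th root of unity in $\F$ is a power of the image of $\zeta^2$. The theorem follows.
\end{proof}

\end{document}
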